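\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the 8-flow theorem for\\
3-edge-colorable cubic signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchet's conjecture asks for a nowhere-zero $6$-flow in every
flow-admissible signed graph. For $3$-edge-colorable cubic graphs, Li, Li,
Luo, Zhang and Zhang obtained a nowhere-zero $10$-flow, and Luo,
M\'a\v{c}ajov\'a, \v{S}koviera and Zhang lowered $10$ to $8$. We give a short
self-contained proof of the bound $8$, using one Euler tour and one rooted
tree in the difficult case. The proof applies directly to any union of two
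even subgraphs, so it also covers bridgeless planar graphs and hamiltonian
graphs. It yields the $4$-flow theorem for eulerian signed graphs as well.
\end{abstract}

\section{Introduction}

A conjecture of Bouchet~\cite{Bouchet} from 1983 asserts that {\em a signed
graph with a nowhere-zero integer flow has a nowhere-zero $6$-flow}. His bound
of $216$ was lowered to $30$ by Z\'yka~\cite{Zyka}, to $11$ by DeVos et
al.~\cite{DLLLZZ}, to $9$ by Han et al.~\cite{HLLZ}, and very recently to $8$
by Echeverr\'ia and Henderschedt~\cite{EH}.

Li et al.~\cite{LLLZZ} studied the conjecture for $3$-edge-colorable cubic
graphs. They found a nowhere-zero $10$-flow in all cases, and a nowhere-zero
$8$-flow outside one exceptional configuration. Luo et al.~\cite{LMSZ} removed
the exception. Our purpose is to give a short proof of the resulting theorem,
which contains both statements of Li et al.

\begin{theorem}{\rm (\cite{LLLZZ,LMSZ})}
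\label{THM:cubic}
If $G$ is cubic and $3$-edge-colorable and $(G,\sigma)$ is flow-admissible,
then $(G,\sigma)$ has a nowhere-zero $8$-flow.
\end{theorem}

The proof makes no use of the vertex degrees. It establishes the following
stronger statement, whose hypothesis on $G$ is equivalent to the existence of
a nowhere-zero $4$-flow in the unsigned graph $G$ (Tutte~\cite{Tutte}).

\begin{theorem}{\rm (Luo et al.~\cite{LMSZ})}
\label{THM:two-even}
If $E(G)$ is the union of two even subgraphs and $(G,\sigma)$ is
flow-admissible, then $(G,\sigma)$ has a nowhere-zero $8$-flow.
\end{theorem}

The other two classes treated in~\cite{LLLZZ} are special cases, the first by
way of the $4$-color theorem.

\begin{corollary}{\rm (\cite{LLLZZ,LMSZ})}
\label{COR}
If $G$ is bridgeless and planar, or is hamiltonian, and $(G,\sigma)$ is
flow-admissible, then $(G,\sigma)$ has a nowhere-zero $8$-flow.
\end{corollary}

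The proofs in~\cite{LLLZZ,LMSZ} distinguish cases according to the number of
unbalanced circuits in a $2$-factor. Both rest on a lemma of~\cite{LLLZZ}
that covers an unbalanced circuit by a $4$-flow through an analysis of its
segments, together with results on converting modulo flows and on extending
flows to contracted circuits. The general bounds in~\cite{HLLZ,EH} start from
the balanced $\Z_2\times\Z_3$-flow theorem of~\cite{DLLLZZ}. We assume none
of these results.

We keep the initial parity reduction and the easy case of~\cite{LLLZZ}. What
is new is the treatment of all the remaining cases at once. An Euler tour
gives a mapping with absolute values between $1$ and $5$ that fails to be a
flow at just one vertex, where the error is $2$. We move the error to a
suitable vertex by starting the tour there. We then cancel it along two tree
paths and one further edge, in such a way that no absolute value decreases and
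none increases by more than $2$.

The same argument gives a short proof of another known theorem.

\begin{theorem}{\rm (M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MS})}
\label{THM:euler}
If $G$ is eulerian and $(G,\sigma)$ is flow-admissible, then $(G,\sigma)$ has
a nowhere-zero $4$-flow.
\end{theorem}

Section~\ref{SEC:notation} fixes the notation and Section~\ref{SEC:lemmas}
proves the two lemmas that we need. Theorems~\ref{THM:cubic}
and~\ref{THM:two-even} and Corollary~\ref{COR} are proved in
Section~\ref{SEC:main}, and Theorem~\ref{THM:euler} in
Section~\ref{SEC:euler}.

\section{Notation and Terminology}
\label{SEC:notation}

Graphs are finite, and loops and parallel edges are allowed. For
$S\subseteq V(G)$, we write $G[S]$ for the subgraph induced by $S$. An {\em
even subgraph} is a set $D\subseteq E(G)$ such that every vertex of
$(V(G),D)$ has even degree. Even subgraphs are closed under the symmetric
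difference $\bigtriangleup$, and each is an edge-disjoint union of circuits.
A graph is {\em eulerian} if it is connected and all its degrees are even. We
write $\chi_x$ for the indicator function of a vertex, an edge or an edge set
$x$, and we identify paths and circuits with their edge sets.

A {\em signed graph} $(G,\sigma)$ has a sign $\sigma(e)\in\{1,-1\}$ on each
edge, which is accordingly {\em positive} or {\em negative}. For
$D\subseteq E(G)$, put $\sigma(D)=\prod_{e\in D}\sigma(e)$. Then
$\sigma(D\bigtriangleup D')=\sigma(D)\sigma(D')$. A circuit $C$ is {\em
balanced} if $\sigma(C)=1$ and {\em unbalanced} otherwise.

Each edge has two half edges. Let $H(v)$ be the set of half edges at the
vertex $v$, and let $e_h$ be the edge containing the half edge $h$. An {\em
orientation} assigns $\tau(h)\in\{1,-1\}$ to each half edge so that
$\tau(h)\tau(h')=-\sigma(e)$ whenever $h,h'$ are the two halves of $e$. We
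say that $h$ points {\em away from} its vertex if $\tau(h)=1$ and {\em toward}
it if $\tau(h)=-1$. Thus a positive edge is directed in the usual sense. A
negative edge is {\em outward} if both halves point away from their vertices,
and {\em inward} if both point toward them. Every signed graph below comes
with an orientation.

\begin{definition}
The {\em boundary} of a mapping $f\colon E(G)\to\Z$ is given by
\[
 \partial f(v)=\sum_{h\in H(v)}\tau(h)f(e_h)\qquad (v\in V(G)).
\]
The mapping $f$ is a {\em flow} if $\partial f=0$, and it is {\em
nowhere-zero} if $f(e)\ne0$ for every edge $e$. A {\em $k$-flow} is a flow
with $|f(e)|\le k-1$ for every edge $e$. A signed graph is {\em
flow-admissible} if it has a nowhere-zero flow.
\end{definition}

We use two standard operations. {\em Reversing} an edge $e$ negates $\tau$ on
both halves of $e$. If $f(e)$ is negated at the same time, then $\partial f$
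is unchanged. {\em Switching} a vertex $v$ negates $\tau$ on $H(v)$, and hence
changes the signs of the nonloop edges at $v$. It negates $\partial f(v)$ and
leaves the rest of $\partial f$ unchanged. Both operations preserve
flow-admissibility.

\begin{definition}
A {\em lift} of an even subgraph $D$ is a mapping $g\colon E(G)\to\Z$ with
$|g(e)|=1$ for $e\in D$ and $|g(e)|\in\{0,2\}$ for $e\notin D$. A lift need
not be a flow.
\end{definition}

\section{Lemmas}
\label{SEC:lemmas}

Part (1) of the first lemma is due to Cheng et al.~\cite{CLLZ}. We obtain both
parts from the familiar device of sending one unit along a closed walk.

\begin{lemma}
\label{LE:tour}
Let $D$ be an even subgraph of a connected signed graph $(G,\sigma)$.
\begin{itemize}
\item[\rm(1)] If $\sigma(D)=1$, then some lift of $D$ is a flow.
\item[\rm(2)] If $\sigma(D)=-1$, then $D$ has a lift $g$ with
$\partial g=2\chi_v$ for some vertex $v$ and with the following property. For
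every nonempty $S\subseteq V(G)$, there are a vertex $y\in S$ and a lift $g'$
of $D$ such that $\partial g'=\pm2\chi_y$ and $g'=g$ on $E(G[S])$.
\end{itemize}
\end{lemma}

\begin{proof}
Doubling the edges outside $D$ makes $G$ eulerian. Hence $G$ has a closed walk
$v_0e_1v_1\cdots e_mv_m$, with $v_m=v_0$, that visits every vertex and uses
each edge of $D$ once and each other edge twice. Put $s_0=1$ and
$s_i=s_{i-1}\sigma(e_i)$, so that $s_m=\sigma(D)$.

If $h$ is the half of $e_i$ by which the walk leaves $v_{i-1}$, then
$\partial\chi_{e_i}=\tau(h)(\chi_{v_{i-1}}-\sigma(e_i)\chi_{v_i})$. Therefore
$w_i=s_{i-1}\tau(h)\chi_{e_i}$ satisfies
\[
 \partial w_i=s_{i-1}\chi_{v_{i-1}}-s_i\chi_{v_i}.
\]
For $0\le j\le m$, let $g_j=\sum_{i>j}w_i-\sum_{i\le j}w_i$. The value of
$g_j$ on an edge is a sum of one term $\pm1$ for each traversal of that edge,
so $g_j$ is a lift of $D$. The boundaries telescope to give
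\[
 \partial g_j=2s_j\chi_{v_j}-(1+\sigma(D))\chi_{v_0}.
\]

If $\sigma(D)=1$, then $\partial g_0=0$, which proves (1).

If $\sigma(D)=-1$, then $\partial g_j=2s_j\chi_{v_j}$ for all $j$. Take
$g=g_0$ and $v=v_0$. Given $S$, let $j$ be the least index with $v_j\in S$,
and take $g'=g_j$ and $y=v_j$. The mappings $g$ and $g'$ can differ only on
$e_1,\dots,e_j$, and each of these edges has an end outside $S$. This proves
(2).
\end{proof}

The second lemma is the only place where flow-admissibility is used. Removing
all outward edges by switching is an instance of 2-SAT, and the tree in the
proof is the propagation step of the 2-SAT algorithm of Even, Itai and
Shamir~\cite{EIS}. The set $S$ plays the role of an inconsistent strong
component of a bidirected graph in the sense of Ando, Fujishige and
Nemoto~\cite{AFN}. No result of those papers is needed.

\begin{lemma}
\label{LE:tree}
Let $(G,\sigma)$ be flow-admissible, and let $b\colon E(G)\to\Z$ be
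nowhere-zero with $\partial b=2\chi_v$ for some vertex $v$. Then there is a
nonempty set $S\subseteq V(G)$ such that, for every $y\in S$ and every
$\varepsilon\in\{1,-1\}$, some mapping $q\colon E(G)\to\{0,\pm1,\pm2\}$
satisfies
\begin{itemize}
\item[\rm(1)] $\partial q=2\varepsilon\chi_y$;
\item[\rm(2)] $q(e)=0$ for $e\notin E(G[S])$, and $q(e)b(e)\ge0$ for every
edge $e$.
\end{itemize}
\end{lemma}

\begin{proof}
By reversing edges, we may assume that $b(e)\ge1$ for every edge $e$. Call a
set $X\subseteq V(G)$ {\em good} if some vertices of $X$ can be switched so
that $G[X]$ has no outward edge. Whether a set is good is not affected by
switching, and the empty set is good.

We first show that $V(G)$ is not good. Otherwise, switch so that every
negative edge is inward, and let $N$ be the set of negative edges. Every
mapping $f\colon E(G)\to\Z$ then satisfies
\[
 \sum_{u\in V(G)}\partial f(u)=-2\sum_{e\in N}f(e).
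\]
For $f=b$ the left side is $\pm2$, so $N$ consists of exactly one edge. The
same identity now shows that every flow vanishes on this edge, contrary to
flow-admissibility.

Let $S$ be a minimal set that is not good, and fix $y\in S$ and
$\varepsilon$. Switch $y$ if $\varepsilon=-1$. Then switch vertices of
$S-\{y\}$ and choose a tree $T$ in $G[S]$ containing $y$, whose edges are all
positive and directed away from the root $y$. Make these choices so that
$U=V(T)$ is as large as possible.

On every edge between $U$ and $S-U$, the half edge at $U$ points toward its
vertex. Indeed, if it pointed away, we could add the edge to $T$, after
switching its end in $S-U$ if necessary. By the minimality of $S$, the set
$S-U$ is good, so we may switch vertices of $S-U$ until $G[S-U]$ has no
outward edge. This changes no half edge at $U$, and so no edge between $U$ and
$S-U$ is outward. Since $S$ is not good, $G[U]$ must contain an outward edge
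$e=xx'$, possibly a loop.

Let $P$ and $P'$ be the paths in $T$ from $y$ to $x$ and to $x'$, and put
$q=\chi_P+\chi_{P'}+\chi_e$. As $e$ is not in $T$, the values of $q$ lie in
$\{0,1,2\}$, and (2) holds. Moreover,
\[
 \partial q=(\chi_y-\chi_x)+(\chi_y-\chi_{x'})+(\chi_x+\chi_{x'})=2\chi_y .
\]
Undoing the switchings gives (1).
\end{proof}

\section{Proofs of Theorems~\ref{THM:cubic} and~\ref{THM:two-even} and
Corollary~\ref{COR}}
\label{SEC:main}

We begin with the general statement.

\medskip\noindent
{\bf Theorem~\ref{THM:two-even}.} {\it If $E(G)$ is the union of two even
subgraphs and $(G,\sigma)$ is flow-admissible, then $(G,\sigma)$ has a
nowhere-zero $8$-flow.}

\begin{proof}
We may assume that $G$ is connected. Write $E(G)=D_1\cup D_2$, where $D_1$ and
$D_2$ are even subgraphs. Any two of $D_1$, $D_2$ and $D_1\bigtriangleup D_2$
cover $E(G)$, and the product of their three signs is $1$. So we may assume
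that $\sigma(D_1)=1$. If $\sigma(D_2)=-1$ and $D_1$ contains an unbalanced
circuit $C$, we replace $D_2$ by $D_2\bigtriangleup C$, which has sign $1$
and still contains $E(G)-D_1$. Two cases remain.

\medskip\noindent
{\bf Case 1.} $\sigma(D_2)=1$.

By Lemma~\ref{LE:tour}(1), $D_1$ and $D_2$ have lifts $g_1$ and $g_2$ that are
flows. Let $f=g_1+3g_2$. If $e\in D_1$, then $|g_1(e)|=1$ and
$|3g_2(e)|\in\{0,3,6\}$. If $e\notin D_1$, then $|g_1(e)|\in\{0,2\}$ and
$|3g_2(e)|=3$. In both situations $1\le|f(e)|\le7$, so $f$ is a nowhere-zero
$8$-flow.

\medskip\noindent
{\bf Case 2.} $\sigma(D_2)=-1$ and every circuit in $D_1$ is balanced.

Decompose $D_1$ into circuits, and apply Lemma~\ref{LE:tour}(1) to each
circuit as a graph in its own right. This gives a flow $g_1$ that is $\pm1$ on
$D_1$ and $0$ elsewhere. For every lift $g$ of $D_2$ and every edge $e$,
\begin{equation}
\label{EQ:range}
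 1\le|3g_1(e)+g(e)|\le5,
\end{equation}
because $|g(e)|\le2$ for $e\in D_1$ and $|g(e)|=1$ for $e\notin D_1$.

Let $g$ be the lift of $D_2$ from Lemma~\ref{LE:tour}(2), and put $b=3g_1+g$.
Then $b$ is nowhere-zero and $\partial b=2\chi_v$, so Lemma~\ref{LE:tree}
provides a set $S$. For this $S$, take $y$ and $g'$ from
Lemma~\ref{LE:tour}(2), and put $b'=3g_1+g'$. Then $\partial b'=\pm2\chi_y$
with $y\in S$, and $b'=b$ on $E(G[S])$.

By the choice of $S$, there is a mapping $q$ as in Lemma~\ref{LE:tree} with
$\partial q=-\partial b'$. Thus $f=b'+q$ is a flow. Wherever $q$ is nonzero,
it has the same sign as $b$, and $b=b'$ there. Consequently
\begin{equation}
\label{EQ:add}
 |b'(e)|\le|f(e)|\le|b'(e)|+2\qquad\text{for every edge }e.
\end{equation}
Applying \eqref{EQ:range} to $g'$ gives $1\le|f(e)|\le7$, so $f$ is a
nowhere-zero $8$-flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:cubic}]
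If $R$, $B$ and $Y$ are the color classes of a $3$-edge-coloring of $G$, then
$R\cup B$ and $R\cup Y$ are even subgraphs covering $E(G)$. Apply
Theorem~\ref{THM:two-even}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
It suffices to cover $E(G)$ by two even subgraphs $D_1$ and $D_2$.

Let $G$ be a bridgeless plane graph. The $4$-color theorem~\cite{RSST} says
that its faces can be colored with the elements of $\Z_2\times\Z_2$ so that
the two sides of every edge get different colors. Let $D_i$ be the set of
edges whose two sides differ in coordinate $i$. This coordinate changes an
even number of times around each vertex, so $D_i$ is even, and
$D_1\cup D_2=E(G)$.

Now let $G$ have a hamiltonian circuit $D_1$. For each edge $e\notin D_1$,
choose a circuit $C_e\subseteq D_1\cup\{e\}$ containing $e$. The symmetric
difference $D_2$ of these circuits is even and contains $E(G)-D_1$.
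\end{proof}

\section{Proof of Theorem~\ref{THM:euler}}
\label{SEC:euler}

\noindent
{\bf Theorem~\ref{THM:euler}.} {\it If $G$ is eulerian and $(G,\sigma)$ is
flow-admissible, then $(G,\sigma)$ has a nowhere-zero $4$-flow.}

\begin{proof}
Every lift of the even subgraph $E(G)$ takes only the values $\pm1$. If
$\sigma(E(G))=1$, then Lemma~\ref{LE:tour}(1) gives a nowhere-zero $2$-flow.
Otherwise, carry out Case~2 above with $D_1=\emptyset$ and $D_2=E(G)$. Here
$g_1=0$, so $|b'(e)|=1$ for every edge $e$, and \eqref{EQ:add} gives
$1\le|f(e)|\le3$.
\end{proof}

\end{document}
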